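\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[DLA is sparse on groups of large entropy]
{Diffusion limited aggregation is sparse on groups of large entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diffusion Limited Aggregation (DLA) is expected to build clusters of vanishing density. This is open on $\Z^d$, and it appears not to have been proved on any Cayley graph.

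We prove it for amenable Cayley graphs on which $k$ steps of simple random walk have entropy at least $ck^\beta$, for some $\beta>\frac12$. If a set is comparable in size to its $r$-neighborhood, then the expected fraction of it that is occupied at time $t$ is at most a negative power of $r$ times a power of $\log t$. On the lamplighter graph over $\Z^2$, a bounded degree relative of the Boolean lattice, we obtain nearly matching bounds: a walk of $N$ steps from the seed spends an expected fraction $(\log N)^{-1+o(1)}$ of its steps in the cluster of time $N$. On the lamplighter graph over $\Z^d$ with $d\ge3$, this fraction is bounded below.
\end{abstract}

\maketitle

\section{Introduction}

Diffusion Limited Aggregation (DLA), due to Witten and Sander \cite{WS}, grows a cluster from a single seed. Random walkers are released far away, one after another, and each is frozen where it meets the cluster. Simulations in $\Z^d$ produce thin, branching shapes. The accepted explanation is an instability \cite{MS}: a protrusion catches more walkers than its surroundings do, so it grows faster and puts them in the shade.

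It is an open problem to turn this explanation into a proof that the density tends to zero. Kesten \cite{K87,K90} bounded the radius of the cluster from above. He also showed that the infinite cluster has at least $cr^{d-1}$ vertices within distance $r$ of the seed for arbitrarily large $r$, in line with a prediction of Ball and Witten \cite{BW}. Benjamini and Yadin \cite{BY17} extended the radius bounds to many other graphs. In the opposite direction, Dembo and Junge \cite{DJ} recently proved that a large cube of $\Z^d$ is very likely to keep a fixed fraction of its sites vacant forever.

More is known when the space or the walk is changed. The density is positive in the hyperbolic plane \cite{Eldan} and zero for certain long-range walks on $\Z$ \cite{Amir}, and the growth exponent is known on one random planar map \cite{GP}. For a directed version on the Boolean lattice, Frieze and Pegden \cite{FP} showed that the low levels fill up and that a thin path finally outruns the rest of the cluster. The work closest to ours is that of Benjamini and Yadin \cite{BY08} on cylinders $\Sigma\times\mathbb N$. If the finite graph $\Sigma$ has mixing time at most $\log^{2-\varepsilon}|\Sigma|$, then the density tends to zero as $|\Sigma|\to\infty$, although it is positive for each fixed $\Sigma$. The exponent $2$ in their hypothesis corresponds to the exponent $\frac12$ in ours.

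Here we prove that the density vanishes on a fixed Cayley graph, for simple random walk and the usual sticking rules. Let $\Gamma$ be a transient Cayley graph of finite degree $D$, with identity $o$. For a finite set $K$, let $u_K(y)$ be the probability that simple random walk from $y$ never visits $K$. The cluster $A_t$ starts from $A_0=\{o\}$ and grows in continuous time, as in \cite{Eldan}. Particles are stopped by an absorbing set $K_t$. For each pair of neighbors $x\in K_t$ and $y\notin K_t$, a particle arrives along the edge from $y$ to $x$ at rate $u_{K_t}(y)/D$. By time reversal, these rates are proportional to harmonic measure from infinity. All of our results hold for both of the following rules.
\begin{enumerate}[(a)]
\item $K_t$ consists of $A_t$ and its neighbors, and the particle settles at $x$. This is the rule of Witten and Sander, defined on general graphs in \cite{BY17}.
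\item $K_t=A_t$, and the particle settles at $y$. This is the sticking rule of \cite{FP}.
\end{enumerate}
In each case the successive clusters form the usual discrete chain.

Let $H(k)$ be the Shannon entropy of the position of the walk after $k$ steps, and let $F^{+r}$ be the set of vertices within distance $r$ of $F$. Our main result is the following.

\begin{theorem}\label{t.main}
There is a constant $C$, depending only on $\Gamma$, with the following property. If $r,t\ge2$ and $\ell\ge1$ are integers with $H(\ell)\ge Cr\log^2(rt)$, then every finite set $F\not\ni o$ satisfies
\[
\E|A_t\cap F|\le \frac{C\ell\log^3(rt)}{r^2}\,|F^{+r}|.
\]
\end{theorem}

\begin{theorem}\label{t.power}
Suppose that $H(k)\ge ck^\beta$ for all $k$, where $c>0$ and $\beta>\frac12$. Then for all integers $r,t\ge2$ and every finite set $F\not\ni o$,
\[
\E|A_t\cap F|\le \frac{C\log^7(rt)}{r^{2-1/\beta}}\,|F^{+r}|.
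\]
\end{theorem}

Finite sets with $|F^{+r}|\le2|F|$ exist for every $r$ exactly when the group is amenable. In such a set, Theorem \ref{t.power} bounds the density by a negative power of $r$ at all times up to $\exp(r^{c'})$, for some $c'>0$. Many amenable groups satisfy the hypothesis; see \cite{Brieussel,Erschler}.

The simplest examples are built from the Boolean lattice. The vertices of the \emph{lamplighter graph} $\cL_d$ are the pairs $(\omega,z)$, where $\omega$ is a finite subset of $\Z^d$ and $z\in\Z^d$. We join $(\omega,z)$ to $(\omega',z')$ if $z$ and $z'$ are adjacent and $\omega\triangle\omega'\subseteq\{z,z'\}$. This is a Cayley graph of the solvable group $\Z_2\wr\Z^d$, with $o=(\varnothing,0)$.

\begin{theorem}\label{t.box}
On $\cL_d$ with $d\ge2$, let $F_r$ be the set of $(\omega,z)$ with $\omega\subseteq[-2r,2r]^d$ and $z\in[-r,r]^d$. For all integers $r,t\ge2$,
\[
\E|A_t\cap F_r|\le \frac{C\log^6(rt)}{r}\,|F_r|.
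\]
\end{theorem}

Density can also be measured where a random walk actually goes. Let $X$ be a simple random walk from $o$, independent of the cluster, and put
\[
\rho(N,t)=\frac1N\sum_{k=0}^{N-1}\Pr(X_k\in A_t).
\]
On $\Z^d$ this is an average of the density of $A_t$ at distances of order $\sqrt N$.

\begin{theorem}\label{t.walk}
Let $t\ge N\ge16$ be integers. On $\cL_2$ we have
\[
\frac{c}{\log N}\le\rho(N,t)\le\frac{C(\log\log t)^2}{\log N}.
\]
On $\cL_d$ with $d\ge3$ we have $\rho(N,t)\ge c$.
\end{theorem}

\begin{theorem}\label{t.last}
On $\cL_2$, the expected number of visits of $X$ to $K_t$ is $O(t)$. However, for each $\varepsilon>0$, w.h.p.\ the last visit occurs between steps $t\log^{1-\varepsilon}t$ and $Ct\log t$.
\end{theorem}

Thus the cluster on $\cL_2$ reaches much farther than a dense cluster could. This is the counterpart of the conjecture that $n$ particles in $\Z^d$ reach a distance much larger than $n^{1/d}$. The order $1/\log N$ in Theorem \ref{t.walk} is that of the speed of the walk on $\cL_2$ \cite{Erschler}. In $\Z^d$, the same relation between density and speed would give the extreme dimension $d-1$ of Ball and Witten.

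The results have two limits. They say nothing about $\Z^d$ itself, where $H(k)$ grows only logarithmically. Also, because of the factors of $\log t$, they concern the growing cluster and not the union $A_\infty$.

The proof of Theorem \ref{t.main} has three steps; we ignore some logarithms in describing them. Call $\int u_{K_s}(y)\,ds$ the \emph{exposure} of $y$.
\begin{enumerate}[1.]
\item Once $y$ is in the shade, the endpoint of an $n$-step walk from $y$ has only $O(n)$ exposure left.
\item If particles take at most $r^2$ steps to get from $y$ to the cluster, then as a rule $y$ can be shaded by an arm of only $r$ particles. With probability about $e^{-r\log t}$, such an arm grows before anything else interferes.
\item If $H(n)$ exceeds $r\log t$, then these rare successes are spread so finely that, after $n$ steps of the walk, they are as good as a success at every $y$.
\end{enumerate}
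So a typical vertex receives exposure $O(n)$ after the cluster comes within reach of it, while each particle spends $r^2$ steps at such vertices. This gives density $n/r^2$.

The exposure is an analogue of the odometer of internal aggregation \cite{LP}, and the identity behind the first step is related to the martingales in \cite{DJ}. The second step uses an energy argument of the kind that gives exponential decay of eigenfunctions \cite{Agmon}. The third is a form of the soft covering principle of information theory \cite{Wyner}.

\subsection*{Notation}
We write $P$ for the transition matrix of simple random walk, $P(x,K)=\sum_{y\in K}P(x,y)$, and $G=\sum_{k\ge0}P^k$. Under $\Pr_x$, the walk $X$ starts at $x$, and $\tau_K=\min\{k\ge0:X_k\in K\}$. We abbreviate $u_{K_s}$ to $u_s$; this function takes values in $[0,1]$ and is non-increasing in $s$. The positive constants $c,C$ may change from line to line. They depend only on the graph and, in Theorem \ref{t.power}, on the constants of the hypothesis. An event holds w.h.p.\ if its probability tends to $1$ as $t\to\infty$.

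\section{Low density}\label{s.low}

This section contains the proofs of Theorems \ref{t.main} and \ref{t.power}.

\subsection{Setup}
Call an ordered pair $(x,y)$ of adjacent vertices a \emph{move}. Let $J(x,y)$ be the set of all neighbors of $x$ under rule (a), and let $J(x,y)=\{y\}$ under rule (b). Give each move an independent Poisson process of intensity $1/D$ on $(0,\infty)\times[0,1]$, and let $\cF_s$ be generated by the points with first coordinate at most $s$. At a point $(s,\theta)$ of its process, the move $(x,y)$ \emph{fires} if $x\in K_{s-}$ and $\theta<u_{s-}(y)$. A particle then settles at $x$ or at $y$, according to the rule, and $K_s=K_{s-}\cup J(x,y)$. This constructs the process.

The total firing rate is at most $|K_s|$, and a firing adds at most $D$ vertices. Hence
\begin{equation}\label{size}
\E|K_s|\le(D+1)e^{Ds}.
\end{equation}
No move fires twice, because $y\in J(x,y)$. So the number $\nu_s(x)$ of moves $(x,\cdot)$ that have fired by time $s$ satisfies
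\begin{equation}\label{nu}
\nu_s(x)\le D\,\one\{x\in A_s\}.
\end{equation}

\begin{lemma}\label{l.exposure}
For every vertex $y$, every $n\ge1$ and all $0\le s\le t$,
\[
\E\left[\int_s^t\bigl(P^nu_{s'}(y)-u_{s'}(y)\bigr)\,ds'\;\middle|\;\cF_s\right]
=\sum_{k=0}^{n-1}\E\bigl[P^k(\nu_t-\nu_s)(y)\mid\cF_s\bigr]\le Dn.
\]
\end{lemma}

\begin{proof}
The function $u_{s'}$ vanishes on $K_{s'}$ and is harmonic elsewhere. Therefore $(P-I)u_{s'}(x)=\one\{x\in K_{s'}\}Pu_{s'}(x)$, which is the rate at which $\nu_{s'}(x)$ increases. Apply $\sum_{k<n}P^k$, integrate, and use \eqref{nu}.
\end{proof}

The entropy hypothesis enters only through the next lemma.

\begin{lemma}\label{l.spread}
Let $n_0$ be a power of two, and let $h\ge\log D$ satisfy $H(n_0)>h(1+2\log_2n_0)$. Let $n=\lambda n_0$ for a positive integer $\lambda$. Then $P^n=Q+Q'$, where $Q$ and $Q'$ are nonnegative, every entry of $Q$ is at most $ne^{-h}$, and every row sum of $Q'$ is at most $e^{-\lambda}$.
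\end{lemma}

\begin{proof}
For the walk from $o$, put $Y_k=-\log P^k(o,X_k)$, so that $H(k)=\E Y_k$. Let $\pi(k)=\Pr(Y_k>h)$ and $\psi(k)=\E[Y_k;Y_k>h]$. We claim that $\pi(k)\ge k/n_0$ for some power of two $k\le n_0$.

Suppose not. We have $Y_{2k}\le Y_k+Y_k'$, where $Y_k'=-\log P^k(X_k,X_{2k})$ has the same law as $Y_k$. Hence $\psi(2k)\le2\psi(k)+2h\pi(2k)$. For powers of two with $2k\le n_0$, this gives
\[
\frac{\psi(2k)}{2k}\le\frac{\psi(k)}{k}+\frac{2h}{n_0}.
\]
Since $\psi(1)=0$, we get $H(n_0)\le h+\psi(n_0)\le h+2h\log_2n_0$, a contradiction.

Fix such a $k$. Write $P^k=Q_0+Q_0'$, where $Q_0$ keeps the entries smaller than $e^{-h}$. By transitivity, each row sum of $Q_0'$ equals $1-\pi(k)\le e^{-k/n_0}$. With $j=n/k$, take
\[
Q'=(Q_0')^j,\qquad Q=\sum_{i=0}^{j-1}(Q_0')^i\,Q_0\,P^{k(j-1-i)}.
\]
The row sums of $(Q_0')^i$ are at most $1$, and the column sums of any power of $P$ equal $1$. So each of the $j\le n$ terms of $Q$ has entries at most $e^{-h}$.
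\end{proof}

We also use two standard estimates. By a theorem of Varopoulos \cite[Chapter VI]{VSC}, on a transient Cayley graph there is a constant $C_0$ with
\begin{equation}\label{heat}
P^k(x,y)\le C_0k^{-3/2}\qquad(k\ge1).
\end{equation}
Next, if the finite sets $B$ and $B'$ are at distance at least $b$, then
\begin{equation}\label{carne}
\sum_{x\in B}P^k(x,B')\le2e^{-b^2/2k}\sqrt{|B||B'|}\qquad(k\ge1).
\end{equation}
This is due to Carne \cite{Carne}; we recall the proof in Appendix \ref{s.carne}.

\subsection{Choice of parameters}
Fix $r,t,\ell$ and $F$ as in Theorem \ref{t.main}, and put $V=|F^{+r}|$. Let $\eta=(rt)^{-\kappa}$, where $\kappa$ is a large integer depending only on $\Gamma$. Since $rt\ge4$, we can choose $\kappa$ so that
\begin{equation}\label{eta}
4Dr\eta\le1,\qquad 20\,tr^4\eta\le1,\qquad 2\bigl(\lceil16C_0^2\eta^{-4}\rceil+1\bigr)\le\eta^{-5}.
\end{equation}
Let $n_0$ be the power of two in $[\ell,2\ell)$, and set
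\[
\lambda=\lceil\log(1/\eta)\rceil,\qquad n=\lambda n_0,\qquad
\mu=\Bigl\lfloor\frac r{7\lambda}\Bigr\rfloor,\qquad m=\mu^2,\qquad\delta=\eta^5.
\]
Note that $\lambda\le2\kappa\log(rt)$. Here $m$ is the number of steps for which we follow a particle, and $\delta$ is the time allowed for an arm to grow.

If $n>m$, then $r^2<49\lambda^2(\mu+1)^2\le98\lambda^2n\le196\,\ell\lambda^3$. In that case Theorem \ref{t.main} is trivial for large $C$. So we assume that $n\le m$. Then $\mu\ge1$, and
\begin{equation}\label{mu}
1+6\mu\lambda\le r,\qquad \frac nm\le\frac{392\,\ell\lambda^3}{r^2}.
\end{equation}

We apply Lemma \ref{l.spread} with $h=21r\lambda$. As $n_0\le r^2$, we have
\[
h(1+2\log_2n_0)\le294\,\kappa r\log^2(rt).
\]
For large $C$ this is less than $H(\ell)\le H(n_0)$. Since $n\le r^2\le1/\eta$, we obtain a decomposition $P^n=Q+Q'$ with
\begin{equation}\label{Q}
Q(z,y)\le\eta^{21r-1}\qquad\text{and}\qquad\sum_yQ'(z,y)\le\eta.
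\end{equation}

\subsection{Arms}
Let $K$ be a finite set. An \emph{arm} from $K$ is a sequence $\gamma$ of moves $(x_1,y_1),\dots,(x_j,y_j)$, with $0\le j\le r$, that has the following two properties. We write $K^{(0)}=K$ and $K^{(i)}=K^{(i-1)}\cup J(x_i,y_i)$.
\begin{enumerate}[(i)]
\item $x_1\in K$, and $x_i\in J(x_{i-1},y_{i-1})$ for $2\le i\le j$.
\item $u_{K^{(i-1)}}(y_i)\ge\eta^3$ for $1\le i\le j$.
\end{enumerate}
Put $K^\gamma=K^{(j)}$. A vertex $y$ is \emph{blockable} from $K$ if $u_{K^\gamma}(y)\le\eta$ for some arm $\gamma$ from $K$. The empty arm is allowed, so all vertices of $K$ are blockable.

The following deterministic lemma says that almost no particle passes a non-blockable vertex during its last $m$ steps. Its point is that arms have length $r$, whereas $m$ is nearly $r^2$.

\begin{lemma}\label{l.block}
Let $K$, $U$ and $F'$ be finite sets with $|U|,|F'|\le V$, and suppose that no vertex of $U$ is blockable from $K$. Then
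\[
\sum_{y\in U}\Pr_y\bigl(\tau_K\le m,\ X_{\tau_K-1}\in F'\bigr)\le9m\eta V.
\]
\end{lemma}

\begin{proof}
Let $q=m/(m+1)$. For a finite set $B\supseteq K$, define
\[
f_B(x)=\frac1m\sum_{k\ge0}q^{k+1}\Pr_x(X_k\in U,\ k<\tau_B).
\]
The weights $q^{k+1}/m$ sum to $1$. So $0\le f_B\le1$, and $\sum_xf_B(x)\le V$ by the symmetry of $P$. The function $f_B$ decreases as $B$ grows, and it vanishes on $B$. With $\Delta=(1+\frac1m)I-P$, we have
\begin{equation}\label{resolvent}
\Delta f_B=\tfrac1m\one_U\ \text{ off }B,\qquad\Delta f_B=-Pf_B\ \text{ on }B.
\end{equation}
If $B=K^\gamma$ for an arm $\gamma$, then $u_B>\eta$ on $U$. Hence
\[
\eta\Pr_x(X_k\in U,\ k<\tau_B)\le\E_x[u_B(X_k);\,k<\tau_B]=u_B(x),
\]
and averaging over $k$ gives
\begin{equation}\label{barrier}
u_{K^\gamma}\ge\eta f_{K^\gamma}.
\end{equation}

We now grow many arms in parallel. Let $B_0=K$. Given $B_j$, put $f_j=f_{B_j}$ and
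\[
M_j=\{\text{moves }(x,y):x\in B_j,\ f_j(y)\ge\eta^2\},\qquad
B_{j+1}=B_j\cup\bigcup_{(x,y)\in M_j}J(x,y).
\]
If $(x,y)\in M_j$, then $y\in B_{j+1}\setminus B_j$. In particular the sets $M_j$ are disjoint.

We claim that for $j\le r$, each $w\in B_j\setminus K$ lies in the set $J$ of the last move of an arm $\gamma$ that has at most $j$ moves and satisfies $K^\gamma\subseteq B_j$. Assume this for some $j<r$, and let $(x,y)\in M_j$. Take such an arm $\gamma$ for $x$, or the empty arm if $x\in K$. By \eqref{barrier},
\[
u_{K^\gamma}(y)\ge\eta f_{K^\gamma}(y)\ge\eta f_j(y)\ge\eta^3.
\]
So $\gamma$ followed by $(x,y)$ is an arm, and the claim follows by induction. Consequently every vertex of $B_r$ is blockable, and
\begin{equation}\label{disjoint}
B_r\cap U=\varnothing.
\end{equation}

For $g\in\ell^2(\Gamma)$, consider the energy
\[
\cE(g)=\ip g{\Delta g}=\frac1D\sum_{\text{edges }\{x,y\}}(g(x)-g(y))^2+\frac1m\sum_xg(x)^2.
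\]
Put
\[
\cE_j=\cE(f_0-f_j),\qquad a_j=\frac1D\sum_{(x,y)\in M_j}f_0(x)^2,\qquad
b_j=\frac1D\sum_{(x,y)\in M_j}f_j(y)^2.
\]
For $j\le r$ we have the following three inequalities:
\begin{align}
b_j&\le\cE_{j+1}-\cE_j,\label{e1}\\
a_0+\dots+a_j&\le m\,\cE_j,\label{e2}\\
\cE_j&\le\min\bigl\{V,\ \eta^2V+\sqrt{a_jb_j}\bigr\}.\label{e3}
\end{align}

\noindent{\bf Explanation:}
By \eqref{resolvent}, $\Delta(f_0-f_j)$ vanishes off $B_j$, while $f_j-f_{j+1}$ vanishes on $B_j$. These functions are therefore orthogonal, and $\cE_{j+1}=\cE_j+\cE(f_j-f_{j+1})$. For $(x,y)\in M_j$, the function $f_j-f_{j+1}$ equals $0$ at $x$ and $f_j(y)$ at $y$. This gives \eqref{e1}.

Since the sets $M_i$ are disjoint, the left side of \eqref{e2} is at most $\sum_{x\in B_j}f_0(x)^2$. On $B_j$ we have $f_0=f_0-f_j$, which gives \eqref{e2}.

Finally, \eqref{resolvent} and \eqref{disjoint} show that $\Delta(f_0-f_j)=Pf_j$ on $B_j\setminus K$. As $f_0$ vanishes on $K$,
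\[
\cE_j=\frac1D\sum_{x\in B_j}\sum_{y\sim x}f_0(x)f_j(y).
\]
This is at most $\sum_xf_0(x)\le V$. The moves outside $M_j$ contribute at most $\eta^2V$, and those in $M_j$ contribute at most $\sqrt{a_jb_j}$ by Cauchy--Schwarz. This gives \eqref{e3}.

\medskip
By \eqref{e1}, the sequence $\cE_j$ is non-decreasing. Suppose that $j+3\mu\le r$. Summing \eqref{e3} over the indices $j,\dots,j+3\mu-1$ and using Cauchy--Schwarz, \eqref{e1} and \eqref{e2}, we get
\[
3\mu\,\cE_j\le3\mu\eta^2V+\sqrt{m\,\cE_{j+3\mu}}\sqrt{\cE_{j+3\mu}},
\qquad\text{that is,}\qquad
\cE_j\le\eta^2V+\tfrac13\cE_{j+3\mu}.
\]
By \eqref{mu}, we may apply this $2\lambda$ times, starting from $j=1$. Thus
\[
b_0\le\cE_1\le\tfrac32\eta^2V+3^{-2\lambda}V\le4\eta^2V.
\]

By reversibility, the sum in the lemma equals
\[
\sum_{k=0}^{m-1}\sum_{w\in F'}P(w,K)\Pr_w(X_k\in U,\ k<\tau_K)\le em\sum_{w\in F'}P(w,K)f_0(w),
\]
where we used $q^m\ge1/e$. The last sum runs over moves $(x,w)$ with $x\in K$ and $w\in F'$. Separating the moves in $M_0$ from the others, we bound it by $\sqrt{Vb_0}+\eta^2V\le3\eta V$.
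\end{proof}

Next we show that a given arm can grow very quickly. Fix a time $s$, and let $\gamma$ be an $\cF_s$-measurable arm from $K_s$. Let $I_i=(s+(i-1)\delta/r,\,s+i\delta/r]$. The \emph{$i$th box} of $\gamma$ is the region $I_i\times[0,\eta^3/2]$ in the Poisson process of its $i$th move. Let $\Lambda(\gamma,s)$ be the event that every box of $\gamma$ contains a point.

\begin{lemma}\label{l.luck}
We have $\Pr(\Lambda(\gamma,s)\mid\cF_s)\ge\eta^{9r}$ and
\[
\Pr\bigl(K_s^\gamma\not\subseteq K_{s+\delta}\mid\cF_s,\ \Lambda(\gamma,s)\bigr)\le\eta.
\]
\end{lemma}

\begin{proof}
The boxes are disjoint, and the number of points in each has mean $\eta^8/(2Dr)$. By \eqref{eta}, each contains a point with probability at least $\eta^9$. This proves the first bound.

Now condition on $\cF_s$ and on all the points in the boxes, assuming that $\Lambda(\gamma,s)$ occurs. Call the other points after time $s$ \emph{ordinary}. They still form a Poisson process. With $K^{(i)}$ defined from $K_s$ and $\gamma$ as above, let
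\[
g_i(s')=u_{K_{s'}\cup K^{(i-1)}}(y_i),\qquad s\le s'\le s+\delta.
\]
Then $g_i$ is non-increasing and $g_i(s)\ge\eta^3$. Let $Z_i$ be the total decrease of $g_i$ caused by ordinary points.

Suppose that the current absorbing set is $K$, and write $G_K(y,w)=\sum_k\Pr_y(X_k=w,\ k<\tau_K)$. If a move $(x,\cdot)$ fires, then $g_i$ drops by at most the probability that the walk from $y_i$ visits a neighbor of $x$ before $K$. This is at most $\sum_{w\sim x}G_K(y_i,w)$. For each $x\in K$, ordinary points of the moves $(x,\cdot)$ arrive at total rate at most $1$. So the expected rate of increase of $Z_i$ is at most
\[
\sum_{x\in K}\sum_{w\sim x}G_K(y_i,w)=D\sum_wG_K(y_i,w)P(w,K)\le D\Pr_{y_i}(\tau_K<\infty)\le D.
\]
Thus $Z_i$ has conditional mean at most $D\delta$. By Markov's inequality, all the $Z_i$ are less than $\eta^3/2$ except with probability $2Dr\delta/\eta^3\le\eta$.

On this event we show by induction that $K^{(i)}$ has been absorbed by the end of $I_i$. Suppose that $K^{(i-1)}$ has been absorbed by the start of $I_i$, and let $(s',\theta)$ be the first point in the $i$th box. Points in earlier boxes can only add vertices of $K^{(i-1)}$, so they have not changed $g_i$. Hence $u_{s'-}(y_i)=g_i(s'-)>\eta^3/2\ge\theta$. Also $x_i\in K^{(i-1)}$. So the move $(x_i,y_i)$ fires at time $s'$.
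\end{proof}

\subsection{Concentration}
Let $T=\{0,\delta,2\delta,\dots,t-\delta\}$; note that $t/\delta$ is an integer. We make one attempt to shade each $y\in F^{+r}$. Let $\sigma_y$ be the first $s\in T$ such that $y$ is blockable from $K_s$, or $\infty$ if there is none. If $\sigma_y=s<\infty$, we choose an arm $\gamma_y$ from $K_s$ as follows. If $u_s(y)\le2\eta$, then $\gamma_y$ is the empty arm. Otherwise $\gamma_y$ is the first arm $\gamma$, in some fixed order, with $u_{K_s^\gamma}(y)\le\eta$. Give $y$ the weight
\[
W_y=\frac{\one_{\Lambda(\gamma_y,s)}}{\Pr(\Lambda(\gamma_y,s)\mid\cF_s)}.
\]
Thus $W_y=1$ if the arm is empty. On $\{\sigma_y=s\}$, the weight $W_y$ is $\cF_{s+\delta}$-measurable, and Lemma \ref{l.luck} gives
\begin{equation}\label{W}
W_y\le\eta^{-9r},\qquad\E[W_y\mid\cF_s]=1,\qquad\E[W_y\,u_{s+\delta}(y)\mid\cF_s]\le2\eta.
\end{equation}
Almost all the weights may be zero. Nevertheless, $Q$ can hardly distinguish them from the constant $1$.

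\begin{lemma}\label{l.cover}
For every $s\in T$ and every vertex $z$, the sum
\[
\Xi_s(z)=\sum_{y\in F^{+r}:\ \sigma_y\le s}Q(z,y)(W_y-1)
\]
satisfies $\E|\Xi_s(z)|\le\eta$.
\end{lemma}

\begin{proof}
Say that $y$ and $y'$ \emph{conflict} if $\sigma_y=\sigma_{y'}<\infty$ and the arms $\gamma_y$ and $\gamma_{y'}$ have a move in common. We allow $y=y'$. We first show that each $y$ conflicts with at most $\eta^{-10r}$ vertices.

If $\gamma_{y'}$ is not empty, then adding it lowers the escape probability from $y'$ by more than $\eta$. It adds at most $Dr$ vertices, so one of them, say $w$, satisfies $G(y',w)\ge\eta/(Dr)\ge\eta^2$. If $y'$ conflicts with $y$, then by property (i) of arms, $w$ is within distance $2r$ of the first vertex of $\gamma_y$. This leaves at most $D^{2r+1}$ choices for $w$. Now fix $w$, and let $k_0=\lceil16C_0^2\eta^{-4}\rceil$. By \eqref{heat}, $\sum_{k>k_0}P^k(w,y')\le\eta^2/2$. So $\sum_{k\le k_0}P^k(w,y')\ge\eta^2/2$, which holds for at most $2(k_0+1)\eta^{-2}$ vertices $y'$. By \eqref{eta}, the number of conflicts is at most $D^{2r+1}\eta^{-7}\le\eta^{-10r}$.

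Now expand $\Xi_s(z)^2$, and condition the term of a pair $y,y'$ on the history up to time $\max(\sigma_y,\sigma_{y'})$. If $\sigma_y<\sigma_{y'}$, then $W_y$ is known by time $\sigma_{y'}$, and the term has conditional mean zero by \eqref{W}. If $\sigma_y=\sigma_{y'}$ and there is no conflict, then the two weights are conditionally independent, and the mean is again zero. If there is a conflict, then the conditional mean of $(W_y-1)(W_{y'}-1)$ is at most $\eta^{-9r}$. Using \eqref{Q} and $\sum_yQ(z,y)\le1$, we conclude that
\[
\E\,\Xi_s(z)^2\le\eta^{21r-1}\cdot\eta^{-10r}\cdot\eta^{-9r}\le\eta^2.\qedhere
\]
\end{proof}

\subsection{Expected occupancy}

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $F'=F^{+1}$. Under either rule, a particle that settles in $F$ comes from a move $(x,y)$ with $y\in F'$. Such moves fire at total rate
\[
\Phi(s)=\sum_{y\in F'}u_s(y)P(y,K_s).
\]
In each summand the first factor decreases with $s$, the second increases, and both lie in $[0,1]$. Therefore
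\begin{equation}\label{riemann}
\E|A_t\cap F|\le\E\int_0^t\Phi(s)\,ds\le\delta V+\delta\sum_{s\in T}\E\,\Phi(s).
\end{equation}

Fix $s\in T$ and write $K=K_s$. For every $k\ge0$ we have $u_s(y)=\E_y[u_s(X_k);\,k<\tau_K]$. Reversing the walk gives
\[
\Phi(s)=\sum_zu_s(z)\Pr_z(\tau_K=k+1,\ X_k\in F').
\]
We sum this over the $m$ values $k=n,\dots,n+m-1$, and find that
\begin{align}
m\Phi(s)&=\sum_zu_s(z)\Pr_z\bigl(n<\tau_K\le n+m,\ X_{\tau_K-1}\in F'\bigr)\notag\\
&\le4m^2\eta V+9m\eta V+\sum_{z\in F^{+r}}u_s(z)\sum_{y\in F^{+r}:\ \sigma_y\le s}P^n(z,y).\label{three}
\end{align}

\noindent{\bf Explanation:}
We divide the paths into three classes, and use $u_s\le1$ in the first two.

The first class consists of the paths with $z\notin F^{+r}$ or $X_n\notin F^{+r}$. Reversed, such a path starts in $F'$ and, within $n+m\le2m$ steps, visits the set $B'$ of vertices at distance exactly $r$ from $F$. By \eqref{mu}, the distance from $F'$ to $B'$ is at least $6\mu\lambda$. So \eqref{carne} gives $\sum_{y\in F'}P^j(y,B')\le2e^{-9\lambda^2}V\le2\eta V$ for $1\le j\le2m$. There are $2m$ values of $j$ and $m$ values of $k$, which accounts for the first term.

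The second class consists of the remaining paths for which $X_n$ is not blockable from $K$. Apply the Markov property at step $n$, and use $\sum_zP^n(z,y)=1$. The second term then comes from Lemma \ref{l.block}, with $U$ the set of non-blockable vertices of $F^{+r}$.

On all other paths, $y=X_n$ lies in $F^{+r}$ and has $\sigma_y\le s$. This gives the third term.

\medskip
In the third term of \eqref{three}, write $P^n=Q+Q'$. By \eqref{Q}, the part with $Q'$ is at most $\eta V$. In the part with $Q$ we insert the weights $W_y$. By Lemma \ref{l.cover}, this costs at most $\eta V$ in expectation. Since $\sum_zu_s(z)Q(z,y)\le P^nu_s(y)$, we obtain
\begin{equation}\label{weighted}
m\,\E\,\Phi(s)\le15m^2\eta V+\sum_{y\in F^{+r}}\E\bigl[\one\{\sigma_y\le s\}W_y\,P^nu_s(y)\bigr].
\end{equation}

It remains to sum over $s$. As $P^nu_s(y)$ lies in $[0,1]$ and is non-increasing in $s$, on $\{\sigma_y<\infty\}$ we have
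\[
\delta\sum_{s\in T:\ s\ge\sigma_y}P^nu_s(y)\le2\delta+\int_{\sigma_y+\delta}^tP^nu_s(y)\,ds.
\]
The weight $W_y$ is known at time $\sigma_y+\delta$. By Lemma \ref{l.exposure}, the conditional mean of the integral at that time is at most $Dn+t\,u_{\sigma_y+\delta}(y)$. So \eqref{W} gives
\begin{equation}\label{each}
\delta\sum_{s\in T}\E\bigl[\one\{\sigma_y\le s\}W_y\,P^nu_s(y)\bigr]\le2\delta+Dn+2t\eta.
\end{equation}
Combining \eqref{riemann}, \eqref{weighted} and \eqref{each}, and using \eqref{eta} with $m\le r^2$, we get
\[
m\,\E|A_t\cap F|\le\bigl(Dn+m\delta+15tm^2\eta+2\delta+2t\eta\bigr)V\le(Dn+1)V.
\]
The theorem now follows from \eqref{mu} and $\lambda\le2\kappa\log(rt)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.power}]
Apply Theorem \ref{t.main} with $\ell=\lceil(C'r\log^2(rt))^{1/\beta}\rceil$ for a large constant $C'$, and note that $3+2/\beta<7$.
\end{proof}

\section{Lamplighter graphs}

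We turn to Theorems \ref{t.box}, \ref{t.walk} and \ref{t.last}. Throughout, $\Gamma=\cL_d$ with $d\ge2$.

Write $X_k=(\omega_k,S_k)$ for the walk from $o$. Then $S$ is a simple random walk on $\Z^d$. Let $R_k=\{S_0,\dots,S_k\}$. Each step resamples whether its two endpoints belong to $\omega$, so for $k\ge1$,
\begin{equation}\label{uniform}
\text{given $S$, the set $\omega_k$ is a uniformly random subset of $R_k$.}
\end{equation}
Let $\varphi(k)=k/\log k$ if $d=2$, and $\varphi(k)=k$ if $d\ge3$. It is classical that $|R_k|/\varphi(k)$ converges to a positive constant, almost surely and in mean \cite{DE,JP}. In particular,
\begin{equation}\label{entropy}
H(k)\ge(\log2)\,\E|R_k|\ge ck/\log k\qquad(k\ge2).
\end{equation}

\subsection{Boxes}
Theorem \ref{t.box} is a special case of the following lemma.

\begin{lemma}\label{l.box}
Let $r,t\ge2$ be integers, and let $R$ be a finite subset of $\Z^d$ that contains the lattice points of $z_0+[-2r,2r]^d$. Let $F$ be the set of $(\omega,z)$ with $\omega\subseteq R$ and $z\in z_0+[-r,r]^d$. Then
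\[
\E|A_t\cap F|\le Cr^{-1}\log^6(rt)\,|F|.
\]
\end{lemma}

\begin{proof}
Every $(\omega,z)\in F^{+r}$ has $\omega\subseteq R$ and $z\in z_0+[-2r,2r]^d$. Hence $|F^{+r}|\le2^d|F|$. By \eqref{entropy}, the hypothesis of Theorem \ref{t.main} holds with $\ell=\lceil C'r\log^3(rt)\rceil$ for a large constant $C'$. Apply that theorem to $F\setminus\{o\}$. The vertex $o$ contributes at most $1\le|F|/r$.
\end{proof}

\subsection{Density along the walk}
Taking $y=o$ and $s=0$ in Lemma \ref{l.exposure}, and using \eqref{nu}, we have
\begin{equation}\label{identity}
\int_0^t\E\,u_s(X_N)\,ds=\sum_{k=0}^{N-1}\E\,\nu_t(X_k)\le DN\rho(N,t).
\end{equation}
Here $\E\,u_s(X_N)$ is the probability that $X$ avoids $K_s$ from step $N$ onward.

\begin{lemma}\label{l.escape}
There is a constant $0<c_1\le1$ such that $\E\,u_{c_1\varphi(N)}(X_N)\to1$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Choose $0<c_2\le1$ so that, almost surely, $|R_k|\ge c_2\varphi(k)$ for all large $k$. By \eqref{uniform} and \eqref{size},
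\[
\Pr(X_k\in K_s\text{ for some }k\ge N)\le o(1)+(D+1)e^{Ds}\sum_{k\ge N}2^{-c_2\varphi(k)}.
\]
The sum is $O(2^{-c_2\varphi(N)/2})$. So we may take $c_1=c_2/(4D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.walk}]
For large $N$, Lemma \ref{l.escape} shows that the integrand in \eqref{identity} is at least $\frac12$ for $s\le c_1\varphi(N)$. Since $c_1\varphi(N)\le t$, we get $\rho(N,t)\ge c\varphi(N)/N$. For bounded $N$ it is enough that $X_0\in A_t$. This proves both lower bounds.

Now let $d=2$. For the upper bound we may assume that $\log N\ge C'(\log\log t)^2$ for a large constant $C'$, since otherwise there is nothing to prove. Put
\[
r=\lceil\log^{14}t\rceil,\qquad j=\lfloor r^{3/2}\rfloor,
\]
and fix $k$ with $\sqrt N\le k<N$. Let $\mathcal G$ be the event that $R_{k-j}$ contains all lattice points of $S_{k-j}+[-2r,2r]^2$. We claim that
\begin{equation}\label{covered}
\Pr(\mathcal G^c)\le\frac1r+\frac{C\log^2r}{\log N}.
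\end{equation}

\noindent{\bf Explanation:}
By time reversal, $\Pr(\mathcal G^c)$ is the probability that a walk from $0$ fails to cover $[-2r,2r]^2$ in $k-j$ steps. An excursion of planar simple random walk from $0$ visits a given point $z$ with probability at least $c/\log(2+|z|)$, and it lasts more than $i$ steps with probability at most $C/\log i$; see \cite[Chapter 4]{LL}. So $b=\lceil C\log^2r\rceil$ excursions cover the square except with probability $1/r$. Our assumption on $N$ gives $j,b\le N^{1/8}$ and $(k-j)/b\ge N^{1/4}$. Hence these excursions take more than $k-j$ steps with probability at most $Cb/\log N$.

\medskip
Condition on $S_0,\dots,S_{k-j}$, and suppose that $\mathcal G$ occurs. Let $F$ be the set in Lemma \ref{l.box}, with $R=R_{k-j}$ and $z_0=S_{k-j}$. By the maximal form of Azuma's inequality, the next $j$ steps of $S$ stay in $z_0+[-r,r]^2$ except with probability $4e^{-r^2/2j}$. If they do stay there, then $R_k=R$ and $X_k\in F$. Moreover, $S_k$ takes each value with conditional probability at most $C/j$. By \eqref{uniform} and Lemma \ref{l.box}, the conditional probability that $X_k\in A_t$ is therefore at most
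\[
4e^{-r^2/2j}+\frac Cj\,2^{-|R|}\,\E|A_t\cap F|
\le4e^{-\sqrt r/2}+\frac{C\log^6(rt)}{\sqrt r}\le\frac C{\log t}.
\]
With \eqref{covered}, this gives $\Pr(X_k\in A_t)\le C(\log\log t)^2/\log N$. The steps $k<\sqrt N$ contribute only $O(N^{-1/2})$ to $\rho(N,t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.last}]
Letting $N\to\infty$ in the equality in \eqref{identity} gives $\sum_xG(o,x)\,\E\,\nu_t(x)\le t$. A firing of a move $(x,\cdot)$ adds at most $D$ vertices to the absorbing set, and each added vertex $w$ has $G(o,w)\le DG(o,x)$. So the expected number of visits to $K_t$ is at most $C+D^2t$.

Let $N=\lceil t\log^{1-\varepsilon}t\rceil$, where we may assume that $\varepsilon<1$. The probability that the last visit precedes step $N$ is $\E\,u_t(X_N)$. By monotonicity, \eqref{identity} and Theorem \ref{t.walk},
\[
\E\,u_t(X_N)\le\frac{DN}t\,\rho(N,N)\le\frac{C(\log\log t)^2}{\log^\varepsilon t}=o(1).
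\]
Finally, if $N=\lfloor Ct\log t\rfloor$ with $C$ large, then $c_1\varphi(N)\ge t$. By Lemma \ref{l.escape}, w.h.p.\ there is no visit to $K_t$ from step $N$ onward.
\end{proof}

\section{Further Questions}

Theorem \ref{t.walk} suggests that the density seen by the walk is governed by its entropy rate.

\begin{conjecture}
On a transient Cayley graph, $\rho(N,N)\to0$ if and only if $H(k)/k\to0$.
\end{conjecture}

One direction follows from our proof of the lower bound. If $H(k)/k$ has a positive limit, then $-\frac1k\log P^k(o,X_k)$ converges to it almost surely \cite{KV}, and this can replace \eqref{uniform} in Lemma \ref{l.escape}. The other direction contains the density problem for $\Z^d$ with $d\ge3$.

Our argument needs arms of length $r$ to be affordable at a scale well below $r^2$ steps. It just fails when $H(k)$ has order $\sqrt k$.

\begin{question}
Does the density vanish on $\cL_1$, and on polycyclic groups of exponential growth?
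\end{question}

The factors of $\log t$ come from Lemma \ref{l.luck}, where an arm has to grow before distant particles can change its supply. They leave open the possibility that a region which has long been in the shade fills up extremely slowly.

\begin{question}
Under the hypothesis of Theorem \ref{t.power}, is $\E|A_\infty\cap F|\le r^{-c}|F^{+r}|$ for some $c>0$, all large $r$ and all finite $F$?
\end{question}

\appendix
\section{Carne's bound}\label{s.carne}

We prove \eqref{carne}, following \cite{Carne}. Let $T_i$ be the Chebyshev polynomial of degree $i$, defined by $T_i(\cos\theta)=\cos(i\theta)$. Let $Y$ be a sum of $k$ independent uniform signs. Since $\cos^k\theta=\E\cos(Y\theta)$, we have the polynomial identity
\[
P^k=\sum_{i=0}^k\Pr(|Y|=i)\,T_i(P).
\]
The operator $P$ is self-adjoint on $\ell^2(\Gamma)$ with spectrum in $[-1,1]$, so $\|T_i(P)\|\le1$. Also $\ip{\one_B}{T_i(P)\one_{B'}}=0$ when $i$ is less than the distance between $B$ and $B'$. By Hoeffding's inequality,
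\[
\ip{\one_B}{P^k\one_{B'}}\le\Pr(|Y|\ge b)\sqrt{|B||B'|}\le2e^{-b^2/2k}\sqrt{|B||B'|}.
\]

\end{document}
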